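# All Local and Non-local Symmetries of the Tree-Level $S$-matrices of $\mathcal N=2,4,8$ SYM in $D=2+1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complete algebra of multi-local symmetries of the color-ordered tree amplitudes of $\mathcal N=2,4,8$ SYM in $D=2+1$. We allow differential operators of any order, acting on any number of legs at a time, provided they close under the usual coproduct. For $\mathcal N=2,4$ every such symmetry is a polynomial in the manifest ones. For $\mathcal N=8$ there are exactly three more generators, the components of the bilocal charge $\hat P$ that Agarwal and Young found on MHV amplitudes. In particular there is no level-one supercharge and no Yangian. We also show that loop corrections make $\hat P$ nilpotent. The $(L+1)$-st power of a null component turns the planar $L$-loop integrand into a total derivative, and its square annihilates every integrated one-loop amplitude.

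## 1. Introduction

The tree amplitudes of $\mathcal N=4$ SYM in four dimensions are invariant under a Yangian [4]. Their reductions to three dimensions are equally computable, although the dimensionful coupling removes conformal symmetry. One may therefore suspect that a large hidden symmetry survives the reduction.

Agarwal and Young [1,2] gave two pieces of evidence for this. They found an $SO(\mathcal N)$ symmetry of the four-particle amplitudes which rotates the gluon into the scalars. They also found a bilocal operator $\hat P$ which annihilates the MHV amplitudes of the $\mathcal N=8$ theory. They left open whether $\hat P$ is a symmetry of the whole $S$-matrix, and whether it signals a Yangian-like algebra.

Lipstein and Mason [3] then showed that $SO(8)$ fails beyond four points. They proved dual conformal covariance of the trees and planar integrands, and observed that three-dimensional loop integration breaks it. Dual conformal covariance also holds in six and ten dimensions [5]. Plefka, Schuster and Verschinin [6] expressed it through level-one momenta for massive four-dimensional amplitudes, and asked whether level-one supercharges accompany them.

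These works construct or exclude particular generators. Our main result is a complete list for the three-dimensional theories, covering operators that act on arbitrarily many legs. The local part of the argument adapts the commutator method of Coleman and Mandula and of Haag, Łopuszański and Sohnius [7]. The idea of constraining non-local charges by their composition law goes back at least to [8].

We first set up the on-shell framework and state the result. We then classify the local symmetries, verify that $\hat P$ annihilates all trees, and show that nothing else exists. The middle step is in substance the covariance found in [3]. Finally we derive the equations that replace $\hat P$ invariance at loop level.

## 2. On-shell Framework

### 2.1 Amplitudes and Manifest Symmetries

Write $p^{\alpha\beta}=\lambda^\alpha\lambda^\beta$ and $\partial_\alpha=\partial/\partial\lambda^\alpha$. The $\mathcal N=8$ tree amplitudes are the four-dimensional ones evaluated at $\tilde\lambda=\lambda$:
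$$
\mathcal A_n=\delta^3\Big(\sum_i p_i\Big)\sum_{k=2}^{n-2}A_{n,k},\qquad n\ge4 .\tag{1}
$$
Here $A_{n,k}$ has degree $4k$ in the Grassmann variables $\eta_i^a$, $a=1,\dots,4$.

The $\mathcal N=2,4$ amplitudes follow by truncation [9]. On each leg we retain $\eta^1,\dots,\eta^{\mathcal N/2}$. Of the monomials in the other $\eta$'s we keep only $e_+=1$ and their full product $e_-$. These span a space $F$, and for $\mathcal N=8$ we put $F=\mathbb C$. For $\mathcal N<8$, $A_{n,k}$ has $e_-$ on $k$ legs and degree $k\mathcal N/2$ in the retained variables. Up to an overall sign,
$$
A_{n,2}=\frac{\delta^{\mathcal N}\big(\sum_i\lambda_i\eta_i\big)}{\langle12\rangle\cdots\langle n1\rangle}\sum_{i<j}\langle ij\rangle^{\nu}e_-^{(i)}e_-^{(j)},\qquad \nu=4-\frac{\mathcal N}{2}.\tag{2}
$$
The last sum is omitted for $\mathcal N=8$. The amplitude $A_{5,3}$ is the conjugate of $A_{5,2}$, with $e_+$ and $e_-$ exchanged.

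Each $\mathcal A_n$ is cyclic, acquires a factor $(-1)^n$ when the legs are reversed, and has degree $2-2n$ in the $\lambda$'s. We work at generic momenta, so collinear contact terms play no role.

Combine the retained $\eta$'s and their derivatives into
$$
\gamma^{2a-1}=\frac{\eta^a+\partial_{\eta^a}}{\sqrt2},\qquad \gamma^{2a}=\frac{i(\eta^a-\partial_{\eta^a})}{\sqrt2},\qquad \{\gamma^A,\gamma^B\}=\delta^{AB}.
$$
The manifest symmetries form the superalgebra $\mathfrak g$ spanned by the one-particle operators
$$
P^{\alpha\beta}=\lambda^\alpha\lambda^\beta,\qquad Q^{\alpha A}=\lambda^\alpha\gamma^A,\qquad G^\alpha_\beta=\lambda^\alpha\partial_\beta+\delta^\alpha_\beta,\qquad \mathbf 1,\qquad R\in\mathfrak r .\tag{3}
$$
The operator $G$ combines Lorentz transformations with dimensional analysis. The R-symmetry of the Lagrangian is $\mathfrak r=so(2),so(4),so(7)$ for $\mathcal N=2,4,8$. It acts faithfully on the index $A$ by antisymmetric matrices. Each $R$ is thus a bilinear in the $\gamma$'s plus a constant matrix on $F$.

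Write $\Sigma(O)=\sum_iO_i$. Then $\Sigma(P)$, $\Sigma(Q)$ and $\Sigma(R)$ annihilate the amplitudes, and
$$
\Sigma(G^\alpha_\beta)\,\mathcal A_n=\delta^\alpha_\beta\,\mathcal A_n,\qquad \Sigma(\mathbf 1)\,\mathcal A_n=n\,\mathcal A_n .\tag{4}
$$

### 2.2 Multi-local Operators

Let $\mathcal D$ consist of all one-particle differential operators of finite order. Their coefficients may be arbitrary rational functions of $\lambda$, with values in matrices on the multiplet. A word of length $k$ in $\mathcal D$ defines
$$
\Sigma(O_1\otimes\cdots\otimes O_k)=\sum_{i_1<\cdots<i_k}(O_1)_{i_1}\cdots(O_k)_{i_k}.\tag{5}
$$
The empty word acts as the identity. A *multi-local operator* is a finite linear combination of these expressions, with coefficients independent of $n$.

Splitting the legs into two consecutive groups gives the coproduct, which cuts a word in all possible places:
$$
\Delta\,\Sigma(O_1\otimes\cdots\otimes O_k)=\sum_{j=0}^k\Sigma(O_1\otimes\cdots\otimes O_j)\otimes\Sigma(O_{j+1}\otimes\cdots\otimes O_k).\tag{6}
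$$
Products of multi-local operators are multi-local, and $\Delta$ is multiplicative. The longest words in a product are the graded shuffles of the longest words of the factors.

We say that $X$ *preserves the $S$-matrix* if $X\mathcal A_n=c_n\mathcal A_n$ for all $n\geq4$, with constants $c_n$. A *symmetry* is an element of a space $H$ of such operators obeying $\Delta H\subset H\otimes H$. This is how a Yangian acts. Some such condition is needed, since otherwise $Y\,\Sigma(P)$ would count as a symmetry for every $Y$. For local operators, meaning those of length one, it is no restriction.

The symmetries form an algebra $\mathcal H$, the sum of all such spaces $H$. Since the amplitudes are Grassmann even, the even and odd parts of a symmetry are separately symmetries. The graded commutator of two symmetries annihilates every amplitude.

Put $X\wedge Y=X\otimes Y-Y\otimes X$. For a symmetric matrix $b$, define
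$$
r_b=b_{\alpha\beta}\big(P^{\gamma\alpha}\wedge G^\beta_\gamma+Q^{\alpha A}\otimes Q^{\beta A}\big),\qquad \hat P_b=\Sigma(r_b).\tag{7}
$$
For $\mathcal N=8$ this is the generator of [1], up to conventions.

**Theorem.** *For $\mathcal N=2,4$ the algebra $\mathcal H$ is generated by $\Sigma(\mathfrak g)$. For $\mathcal N=8$ it is generated by $\Sigma(\mathfrak g)$ and the three components of $\hat P$. In each case the ordered monomials in these generators, with each odd generator used at most once, form a basis of $\mathcal H$.*

The next three sections prove this.

## 3. Local Symmetries

We show that if $\Sigma(X)$ preserves the $S$-matrix, then $X\in\mathfrak g$.

### 3.1 Operators without Derivatives

One observation will be used repeatedly. Suppose that on five-particle kinematics
$$
h_1(\lambda_1)+h_2(\lambda_2)+h=0,
$$
where $h$ is independent of $\lambda_1,\lambda_2$, and the rational functions $h_1,h_2$ may also depend on $\lambda_5$. The rotation $\lambda_1\cdot\partial_2-\lambda_2\cdot\partial_1$ preserves the total momentum, so
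$$
\lambda_1\cdot\partial h_2(\lambda_2)=\lambda_2\cdot\partial h_1(\lambda_1).
$$
The spinors $\lambda_1,\lambda_2,\lambda_5$ are unconstrained, so both gradients are linear. Hence *$h_1$ and $h_2$ equal the same quadratic form, up to additive constants.*

First let $X=f(\lambda)$ act on $F$ alone. We claim that it is a combination of $\mathbf 1$ and $P$. For $\mathcal N=8$ this is immediate from the observation.

For $\mathcal N=2,4$, the operator $f$ does not change the degree in the retained $\eta$'s. Its diagonal part and its two off-diagonal entries therefore satisfy separate equations on each $A_{n,k}$.

Let the diagonal entries be $f_\pm$. The $e_-^{(1)}e_-^{(3)}$ component of $A_{5,2}$ and the observation give $f_\pm=a_\pm+u_{\alpha\beta}p^{\alpha\beta}$. Equality of the eigenvalues on $A_{5,2}$ and $A_{5,3}$ gives $2a_-+3a_+=3a_-+2a_+$, so $a_+=a_-$.

Let $g(\lambda)$ be the entry taking $e_-$ to $e_+$. Apply it to $A_{5,2}$ and take the component with $e_-$ on leg 5 only:
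$$
\sum_{j=1}^4g(\lambda_j)\langle j5\rangle^\nu=0 .
$$
Thus $g(\lambda)\langle\lambda5\rangle^\nu$ is a polynomial of degree at most two in $\lambda$, for generic $\lambda_5$. For $\mathcal N=2$ we have $\nu=3$, so $g=0$. For $\mathcal N=4$ we have $\nu=2$, so $g$ is constant. In that case the $e_-^{(1)}e_-^{(2)}$ component of $\Sigma(g)A_{5,3}$ is proportional to
$$
g\big(\langle34\rangle^2+\langle35\rangle^2+\langle45\rangle^2\big)=g\langle12\rangle^2 ,
$$
so again $g=0$. Exchanging the roles of $A_{5,2}$ and $A_{5,3}$ removes the other off-diagonal entry. This proves the claim.

Now take any $X(\lambda)$ without derivatives, and expand it in antisymmetrized products of $\gamma$'s. Let the top degree be $m\geq1$, with coefficients $f_{A_1\dots A_m}(\lambda)$ acting on $F$. Taking $m$ graded commutators with supercharges gives the symmetries
$$
\lambda^{\alpha_1}\cdots\lambda^{\alpha_m}f_{A_1\dots A_m}(\lambda).
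$$
All of these must be combinations of $\mathbf 1$ and $P$. So $f$ is a scalar homogeneous polynomial of degree $2-m$, and $m\le2$.

For $m=1$ the leading term is a supercharge, which we subtract. For $m=2$ it is a constant generator of $so(\mathcal N)$. If $\mathcal N=2,4$, it can be removed by subtracting an element of $\mathfrak r$.

If $\mathcal N=8$, use $so(8)=so(7)\oplus\mathbf 7$. A leading term outside $so(7)$ would, by commutation with $\mathfrak r$, produce all of $so(8)$. We would then have an even symmetry $\eta^a\partial_{\eta^a}+h(\lambda)$. This cannot have equal eigenvalues on $A_{5,2}$ and $A_{5,3}$.

The symmetries without derivatives are therefore spanned by $\mathbf 1,P,Q,\mathfrak r$.

### 3.2 Operators with Derivatives

Let $\mathfrak s_m$ be the space of local symmetries of order at most $m$. If $X$ has order $m\ge1$, the commutators $[X,P^{\alpha\beta}]$ lie in $\mathfrak s_{m-1}$, and at least one has order exactly $m-1$. By induction $\mathfrak s_m$ is finite dimensional.

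It is also stable under $GL(2)$ acting on $\lambda$. The poles of its coefficients would form a $GL(2)$-invariant curve in $\mathbb C^2$, and there is no such curve. Hence all coefficients are polynomial, and the parts of a symmetry that are homogeneous in $\lambda$ are separately symmetries.

Take a first-order symmetry with leading term $\xi^\alpha\partial_\alpha$. Then $\xi^\alpha\lambda^\beta+\xi^\beta\lambda^\alpha$ lies in $\mathfrak s_0$ and vanishes at $\lambda=0$. It is a combination of $P$ and $Q$, so
$$
\xi^\alpha=m^\alpha_\beta\lambda^\beta+c^\alpha_A\gamma^A
$$
with numerical $m$ and $c$. The first term is removed by subtracting a combination of the $G$'s.

Suppose the second term is nonzero. The part of degree $-1$ is exactly $c_A^\alpha\gamma^A\partial_\alpha$. By Lorentz covariance there is then a nonzero $\gamma_c=c_A\gamma^A$ such that $S_\alpha=\gamma_c\partial_\alpha$ is a symmetry for both values of $\alpha$. Choose $c'$ with $c\cdot c'=1$. Then
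$$
\{S_\alpha,\lambda^\alpha\gamma_{c'}\}=\lambda\cdot\partial+\mathbf 1+[\gamma_c,\gamma_{c'}]\tag{8}
$$
must annihilate $\mathcal A_4$.

The last term does annihilate it. At four points the Grassmann delta function in (2) is the unique state killed by all supercharges, so it spans a one-dimensional representation of $so(\mathcal N)$. This representation is trivial: by semisimplicity for $\mathcal N=4,8$, and for $\mathcal N=2$ because the state has degree two in four variables. The other two terms in (8) give $-6+4=-2$. This contradiction shows that $c=0$.

Finally, a symmetry of order at least two would yield one of order exactly two, with leading term $\xi^{\alpha\beta}\partial_\alpha\partial_\beta$. Its commutator with $P^{\gamma\gamma}$ has leading term $4\lambda^\gamma\xi^{\gamma\beta}\partial_\beta$, with no sum on $\gamma$. By the first-order result, $\xi$ is numerical. The part of degree $-2$ is then exactly $\xi^{\alpha\beta}\partial_\alpha\partial_\beta$, and its commutator with $Q$ is an excluded operator $S$.

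The local symmetry algebra is thus $\mathfrak g$. In particular, the rotations of the gluon into the scalars do not extend to the full tree $S$-matrix for any of $\mathcal N=2,4,8$.

## 4. All Tree-Level Amplitudes and the Non-local Generator

Let $\mathcal N=8$. Expanding (7) gives $\hat P_b=V_b+h_b$, where
$$
V_b=\sum_{i<j}(\lambda_ib\lambda_j)\big(\lambda_i\cdot\partial_j-\lambda_j\cdot\partial_i+\eta_i\cdot\partial_{\eta_j}-\eta_j\cdot\partial_{\eta_i}\big),\qquad h_b=\sum_{i<j}\operatorname{tr}b(p_i-p_j).\tag{9}
$$
The vector field $V_b$ is built from simultaneous rotations of $(\lambda_i,\eta_i)$ and $(\lambda_j,\eta_j)$. It therefore passes through the momentum and supermomentum delta functions.

On their support introduce $x_j=\sum_{i<j}p_i$ and $\theta_j=\sum_{i<j}\lambda_i\eta_i$. Then
$$
V_b\lambda_j=(x_j+x_{j+1})b\lambda_j,\qquad V_b\eta_j=\lambda_jb(\theta_j+\theta_{j+1}),
$$
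and consequently
$$
V_bx_j=2x_jbx_j,\qquad V_b\theta_j=2x_jb\theta_j,\qquad h_b=2\sum_j\operatorname{tr}(bx_j).\tag{10}
$$
So $V_b$ is the four-dimensional dual conformal boost with a symmetric parameter, in the frame $x_1=\theta_1=0$.

The first relation above also gives
$$
V_b\langle j\,j{+}1\rangle=\operatorname{tr}\big[b(2x_{j+1}-p_j+p_{j+1})\big]\langle j\,j{+}1\rangle .
$$
The coefficients sum over $j$ to $h_b$, so $\hat P_b$ annihilates the MHV amplitude. The ratio of any four-dimensional tree superamplitude to the MHV one is a dual conformal invariant function of $(x_j,\theta_j)$ [10]. It is annihilated by $V_b$, and hence
$$
\hat P_b\,\mathcal A_n=0\qquad\text{for all }n .\tag{11}
$$
Cutting $r_b$ produces only elements of $\mathfrak g$, so $\hat P_b\in\mathcal H$.

## 5. Absence of a Yangian

Let $\mathcal T_k$ be the space of length-$k$ parts of symmetries of length at most $k$. We have shown that $\mathcal T_1=\mathfrak g$. Cutting a symmetry twice and applying linear functionals to the two outer pieces gives another symmetry. Therefore
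$$
\mathcal T_k\subset\mathfrak g^{\otimes k},\qquad \mathcal T_k\subset\mathfrak g^{\otimes j}\otimes\mathcal T_2\otimes\mathfrak g^{\otimes(k-j-2)}\quad(0\le j\le k-2).\tag{12}
$$

### 5.1 Bilocal Symmetries

A symmetry of length two is $\Sigma(r)+\Sigma(C)$ plus a constant, with $r\in\mathfrak g\otimes\mathfrak g$. By subtracting products of local symmetries we make $r$ graded antisymmetric. Reversing the legs then changes the sign of $\Sigma(r)$, leaves $\Sigma(C)$ alone, and multiplies the amplitude by $(-1)^n$. Comparing the two eigenvalue equations gives $\Sigma(r)\mathcal A_n=0$. Thus, with graded symmetrization understood,
$$
\mathcal T_2=\mathrm{Sym}^2\mathfrak g\oplus W,\qquad W=\{r\in\Lambda^2\mathfrak g:\ \Sigma(r)\mathcal A_n=0\text{ for all }n\}.
$$

The space $W$ is stable under commutation with $\mathfrak g$. It splits by degree in $\lambda$ into $W_0,\dots,W_4$, and commutation with $Q$ maps $W_d$ to $W_{d+1}$. We work downwards, writing $\mathfrak g^0$ for the span of $\mathbf 1,G,\mathfrak r$.

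**Degree four.** Here $\Sigma(r)$ is multiplication by a component of the bivector $\sum_{i<j}p_i\wedge p_j$. At four points this equals $(p_1+p_2)\wedge(p_2+p_3)$. No fixed component of it vanishes identically, so $W_4=0$.

**Degree three.** Write $r=U_{\alpha A}\wedge Q^{\alpha A}$, with each $U$ a combination of momenta. Since $W_4=0$, we need $U_{\alpha A}\wedge P^{\alpha\beta}=0$ for both $\beta$. For $\beta=1$ this puts $U_{1A},U_{2A}$ in the span of $P^{11},P^{12}$. For $\beta=2$ it puts them in the span of $P^{12},P^{22}$. They are therefore multiples of $P^{12}$, and the same two equations force them to vanish. So $W_3=0$.

**Degree two.** Write
$$
r=P^{\alpha\beta}\wedge X_{\alpha\beta}+s_{\alpha A,\beta B}\,Q^{\alpha A}\otimes Q^{\beta B},
$$
with $X_{\alpha\beta}\in\mathfrak g^0$ and $s$ symmetric under exchange of the index pairs. Since $W_3=0$, $r$ commutes with the supercharges. This condition reads
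$$
[X_{\alpha\beta},Q^{\gamma C}]=\delta^\gamma_{(\alpha}\,s_{\beta)C,\delta B}\,Q^{\delta B}.\tag{13}
$$
An element of $\mathfrak g^0$ acts as $Q^{\gamma C}\mapsto m^\gamma_\delta Q^{\delta C}+a^{CB}Q^{\gamma B}$, with $a$ antisymmetric.

Take $\alpha=\beta\ne\gamma$ in (13). The right side vanishes, so $a=0$ for $X_{11}$ and $X_{22}$. Taking $\alpha=\beta=\gamma$ then gives $s_{\alpha C,\delta B}=b_{\alpha\delta}\delta_{CB}$, and $b$ is symmetric. Equation (13) now fixes $X_{\alpha\beta}$ up to multiples of $\mathbf 1$, which spans the elements of $\mathfrak g^0$ commuting with all supercharges. Hence
$$
r=r_b+c_{\alpha\beta}P^{\alpha\beta}\wedge\mathbf 1 .
$$

Next we impose cyclicity, as in [4]. Let $\Sigma(r)'$ be the operator built with the ordering $2,\dots,n,1$. It also annihilates the amplitude. For graded antisymmetric $r=r^{ab}J_a\otimes J_b$,
$$
\Sigma(r)-\Sigma(r)'=2r^{ab}(J_a)_1\big(\Sigma(J_b)-(J_b)_1\big).
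$$
For $r_b$ the one-leg product is
$$
r^{ab}J_aJ_b=b_{\alpha\beta}\big([P^{\gamma\alpha},G^\beta_\gamma]+Q^{\alpha A}Q^{\beta A}\big)=\Big(\frac{\mathcal N}{2}-3\Big)\operatorname{tr}(bp).
$$
Let $\mathcal A$ be an $n$-particle amplitude annihilated by $\Sigma(P)$ and $\Sigma(Q)$, with $\Sigma(G^\alpha_\beta)\mathcal A=\chi\delta^\alpha_\beta\mathcal A$. We obtain
$$
\big(\Sigma(r)-\Sigma(r)'\big)\mathcal A=2\Big[\Big(\chi+3-\frac{\mathcal N}{2}\Big)\operatorname{tr}(bp_1)+n\operatorname{tr}(cp_1)\Big]\mathcal A .\tag{14}
$$
Trees have $\chi=1$, and (14) must vanish for every $n$. Therefore $c=0$, and $b=0$ unless $\mathcal N=8$. Together with (11), this shows that $W_2=\{r_b\}$ for $\mathcal N=8$, and $W_2=0$ otherwise.

**Degree one.** These are the candidate level-one supercharges $r=Q^{\alpha A}\wedge X_{\alpha A}$, with $X_{\alpha A}\in\mathfrak g^0$. The anticommutator with $Q^{\beta A}$ must be some $r_b$, where $b$ depends on $\beta$ and $A$. Comparing the terms containing $P$ gives
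$$
P^{\beta\gamma}\wedge X_{\gamma A}=b_{\mu\nu}P^{\gamma\mu}\wedge G^\nu_\gamma .
$$
For $\beta=1$ the left side has no $P^{22}$. Hence $b_{21}=b_{22}=0$ and $X_{\gamma A}\propto G^1_\gamma$. For $\beta=2$ the same reasoning gives $X_{\gamma A}\propto G^2_\gamma$. So $X=0$ and $W_1=0$.

**Degree zero.** Here $r\in\Lambda^2\mathfrak g^0$ must commute with the supercharges. The terms of the commutator with $Q$ in the first slot vanish on their own, so $r\in\mathbf 1\otimes\mathfrak g^0$. Antisymmetry gives $r=0$.

Thus $W$ is spanned by the three $r_b$ for $\mathcal N=8$, and is zero for $\mathcal N=2,4$.

### 5.2 Symmetries of Arbitrary Length

Let $U$ be the free algebra on $\mathfrak g^*$, divided by the quadratic relations that pair to zero with $\mathcal T_2$. By (12), each element of $\mathcal T_k$ is a linear functional on the length-$k$ part $U_k$. Hence
$$
\dim\mathcal T_k\le\dim U_k .\tag{15}
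$$

Let the generators $t$ of $U$ be dual to a basis (3). A graded commutator of two of them pairs to zero with $\mathrm{Sym}^2\mathfrak g$, so it is determined by its pairing with $W$. For $\mathcal N=2,4$ all graded commutators vanish.

For $\mathcal N=8$ they are combinations of three elements $z_{\alpha\beta}$, corresponding to the functionals $r_b\mapsto b_{\alpha\beta}$. If $t_{\alpha A}$ is dual to $Q^{\alpha A}$, then (7) gives
$$
\{t_{\alpha A},t_{\beta B}\}=2\delta_{AB}z_{\alpha\beta}.\tag{16}
$$
The $z$'s are central, for the following reasons.

- Every even generator commutes with every $t_{\alpha A}$, because no term of $r_b$ has one even and one odd letter. By (16) it commutes with $z$.
- An odd generator $t_{\gamma B}$ anticommutes with $t_{\alpha A}$ whenever $A\ne B$. Writing $z_{\alpha\beta}=\frac12\{t_{\alpha A},t_{\beta A}\}$ for one such $A$, we see that $t_{\gamma B}$ also commutes with $z$.

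It follows that $U$ is spanned by ordered monomials in the $t$'s and $z$'s, with each odd generator used at most once. Here $z$ has length two.

The corresponding monomials in $\Sigma(\mathfrak g)$ and $\hat P$ are symmetries. Their longest parts are shuffle products of the elements of $\mathfrak g$ and the $r_b$. Over $\mathbb C$, a graded shuffle algebra is a free graded-commutative algebra [11]. Homogeneous elements that are linearly independent modulo products therefore obey no relations beyond graded commutativity. This applies to a basis of $\mathfrak g$ together with the three $r_b$, since products of length two are graded symmetric.

These monomials thus have independent longest parts, and they saturate (15). Any symmetry can be shortened by subtracting a combination of them. Induction on the length completes the proof of the Theorem.

## 6. Beyond Tree Level

Now take planar $\mathcal N=8$ SYM. At $L$ loops $\chi=1-L$, so (14) shows that $\hat P$ cannot annihilate a nonzero, homogeneous loop amplitude. A weaker equation does survive.

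Say that a function has weight $w$ at a dual point $x$ if the boost multiplies it by $-2w\operatorname{tr}(bx)$. For example, $x_{ij}^2=\det(x_i-x_j)$ has weight $-1$ at both ends. Throughout this section $b$ is null, $\det b=0$, so that $byb=\operatorname{tr}(by)\,b$.

### 6.1 Integrands at All Loop Orders

The planar integrand $\mathcal I_n^{(L)}$ is the MHV tree times a function with weight zero at the $x_j$ and weight four at each loop region $y_\ell$ [3,12]. Put
$$
v_\ell=2(y_\ell by_\ell)\cdot\frac{\partial}{\partial y_\ell},\qquad \tau_\ell=\operatorname{tr}(by_\ell).
$$
The covariance then reads
$$
\Big(\hat P_b+\sum_\ell(v_\ell+8\tau_\ell)\Big)\mathcal I_n^{(L)}=0 .
$$
On symmetric $2\times2$ matrices the divergence of $v_\ell$ is $6\tau_\ell$. For any polynomial $\phi(y)$ we therefore have
$$
\hat P_b\big(\phi\,\mathcal I_n^{(L)}\big)\simeq\Big(\sum_\ell T_\ell\phi\Big)\mathcal I_n^{(L)},\qquad T_\ell=v_\ell-2\tau_\ell ,
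$$
where $\simeq$ denotes equality up to total derivatives in the $y$'s. Since $\hat P_b$ commutes with these derivatives, the relation can be iterated.

Now $v_\ell\tau_\ell=2\tau_\ell^2$, so $T_\ell1=-2\tau_\ell$ and $T_\ell\tau_\ell=0$. Each loop can thus be acted on only once. Writing $e_k$ for the elementary symmetric polynomial, we find
$$
\hat P_b^{\,k}\,\mathcal I_n^{(L)}\simeq(-2)^kk!\,e_k(\tau_1,\dots,\tau_L)\,\mathcal I_n^{(L)},\qquad\text{and so}\qquad \hat P_b^{\,L+1}\,\mathcal I_n^{(L)}\simeq0 .\tag{17}
$$
Integrals of $\mathcal I_n^{(L)}$ over closed cycles, including all its three-dimensional leading singularities, are therefore annihilated by $\hat P_b^{\,L+1}$.

In embedding coordinates, each loop carries exactly one power of the point at infinity. This is analogous to letting the coupling transform in the generalized conformal symmetry of [13].

### 6.2 Integrated One-Loop Amplitudes

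The one-loop amplitude is the four-dimensional box expansion, with the boxes evaluated in $D=3-2\epsilon$ [3]. Each coefficient is the MHV tree times a function of weight $-1$ at the four corners of its box [10,14].

Let $M_{ij}=x_{ij}^2$ be the $4\times4$ matrix formed from these corners. It is invertible for generic momenta. Let $\mathrm{Tri}_i$ be the triangle that omits corner $i$. The dimension-shift identity [15] expresses the box as a fixed multiple of
$$
\sum_{i,j}(M^{-1})_{ij}\,\mathrm{Tri}_i ,\tag{18}
$$
plus a term proportional to $D-3$ times the box in $D+2$ dimensions. The five-dimensional box is finite, so this extra term vanishes at $D=3$.

One- and two-mass triangles carry a factor $1/\Gamma(D-3)$ and also vanish there. A three-mass triangle is a constant times $(x_{jk}^2x_{kl}^2x_{jl}^2)^{-1/2}$, which has weight one at each of its corners.

The entry $(M^{-1})_{ij}$ has weight one at $i$ and one at $j$. The part of (18) with fixed $j$ therefore has weight one at all four corners, and one further unit at $j$. Collecting these parts from all boxes gives
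$$
\mathcal A_n^{(1)}=\sum_{j=1}^n\mathcal B_j,\qquad \hat P_b\mathcal B_j=-2\operatorname{tr}(bx_j)\,\mathcal B_j .
$$
Since $V_b\operatorname{tr}(bx_j)=2\operatorname{tr}(bx_j)^2$, a second application of $\hat P_b$ gives zero:
$$
\hat P_b^{\,2}\,\mathcal A_n^{(1)}=0\qquad\text{for all }n\text{ and all null }b .\tag{19}
$$
These are five second-order differential equations for the integrated amplitude, in every helicity sector. By (14) with $\chi=0$, the exponent cannot be lowered whenever $\mathcal A^{(1)}_n\neq0$.

## 7. Conclusions and Future Directions

The operator of [1] is a symmetry of the whole $\mathcal N=8$ tree $S$-matrix, but it does not belong to a Yangian. The full algebra $\mathcal H$ has a basis of ordered monomials in 45 local and three non-local generators. For $\mathcal N=2,4$ only the local generators remain. The obstruction appears in the degree-one step of Section 5.1. In four dimensions the level-one supercharge contains a term pairing momentum with a special supersymmetry, and (8) shows that no special supersymmetry is available here.

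The classification concerns finite words that close under the coproduct (6), acting at generic momenta. It does not cover twisted coproducts or operators that change the number of legs. Beyond one loop we have established nilpotency only for integrands and closed cycles, and infrared divergences may add anomalous terms after regulated integration. Computing those terms, and extending the classification to the massive amplitudes of [6], are natural next steps.
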